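\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathit{KK}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
We give a short proof of the $L^2$-index theorem of Kaad and Proietti for flat bundles of finitely generated projective Hilbert $C^*$-modules over compact Hausdorff spaces. The normalized index with coefficients in the $n$-th tensor power of a flat bundle is a bounded polynomial in $n$, and is therefore constant. The argument uses no Chern character, cohomology theory, K\"unneth theorem or von Neumann algebra. The space need not be second countable and the trace need not be faithful. We also derive the tensor product description of the Mi\v{s}\v{c}enko module from Fell's absorption principle.
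\end{abstract}

\title{Tensor powers and the $L^2$-index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Atiyah's $L^2$-index theorem \cite{At76} says that the index of an elliptic operator on a closed manifold equals the von Neumann index of its lift to a regular covering. It is the reason why surjectivity of the Baum--Connes assembly map for a torsion-free group excludes non-trivial idempotents in the reduced group $C^*$-algebra. Kaad and Proietti \cite{KP} proved a very general form of the theorem. They allow any analytic $K$-homology class on a second-countable compact Hausdorff space, and any flat bundle of finitely generated projective Hilbert modules over a unital $C^*$-algebra with a faithful tracial state.

The purpose of this paper is to give an elementary proof of their result (Theorem~\ref{thm:B} below). Let $a_n$ be the index with coefficients in the $n$-th tensor power of the flat bundle, divided by the dimension of the fiber. The theorem asserts that $a_1=a_0$, and this follows from two observations.
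\begin{itemize}
\item The sequence $(a_n)$ is \emph{polynomial} in $n$, because the difference between a bundle and the trivial bundle with the same fiber is nilpotent in $K$-theory.
\item The sequence $(a_n)$ is \emph{bounded}, because its terms are values of tracial states on a single class in the $K$-theory of a full group $C^*$-algebra.
\end{itemize}
The complete argument occupies Sections~\ref{s:tensor} and~\ref{s:index}. All it needs to know about the index pairing is that it is additive and natural in the coefficient algebra.

Earlier proofs need considerably more. Atiyah's proof uses an almost local pseudodifferential parametrix; see \cite{Lu} for an extension to the center-valued trace and \cite[Section 10.1]{WY} for a textbook account of the integrality of the trace. Flat bundles of Hilbert modules over closed manifolds are treated by Chern--Weil theory in \cite{Sch,AAS14}. The shortest earlier argument known to us is that of Chatterji and Mislin \cite{CM}, which also rests on naturality. It embeds the group in an acyclic group and computes the $K$-homology of the classifying space of the latter. It treats only the canonical trace, and uses the fact that this trace extends to every larger group. The proof of the general theorem in \cite{KP} constructs a tracial Chern character in Alexander--Spanier cohomology and computes it for flat bundles. It then appeals to an embedding into a $\mathrm{II}_1$-factor, the K\"unneth theorem and the Chern isomorphism. None of these tools is used here. Our proof also applies unchanged to compact Hausdorff spaces that are not second countable, a case stated as a conjecture in \cite{KP}.

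The ingredients have well-known precedents. Nilpotence of virtual bundles of rank zero is classical \cite{At67}, and we prove the version we need with the product formula of Atiyah, Bott and Shapiro \cite{ABS}. For bundles associated with representations, this nilpotence underlies the completion theorems of \cite{At61,AS69}. Antonini, Azzali and Skandalis \cite{AAS16} multiply traces on a group $C^*$-algebra by means of the coproduct, and interpret Atiyah's theorem through the idempotent defined by the canonical trace. In algebraic geometry, Fulger and Langer \cite[Proposition 3.3]{FL} use symmetric powers in a similar spirit to show that numerically flat bundles have numerically trivial Chern classes. What appears to be new is the observation that nilpotence and the boundedness of states are enough to prove the index theorem.

For completeness we also prove the other result of \cite{KP}, the description of the Mi\v{s}\v{c}enko module which identifies the assembly map with an index map (Theorem~\ref{thm:A} and Corollary~\ref{cor:assembly}). That identification was proved earlier by Land \cite{La}, and it is noted in \cite{KP} that the description also follows from the work of Buss and Echterhoff on weakly proper actions. We obtain it in Section~\ref{s:fell} as an instance of Fell's absorption principle. That section plays no part in the proof of Theorem~\ref{thm:B}.

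\section{Preliminaries and statement of results}

Throughout, $X$ is a compact Hausdorff space and tensor products of $C^*$-algebras are minimal. A positive trace $\phi$ on a unital $C^*$-algebra $A$ is extended to matrices by summing over the diagonal, and $\phi_*\colon K_0(A)\to\RR$ denotes the induced homomorphism.

\subsection{The index pairing}

Let $x\in\KK_0(C(X),\CC)$. For each unital $C^*$-algebra $B$ we have the exterior product $\tau_B(x)\in\KK_0(C(X,B),B)$ and the usual homomorphism
\[
\pair{-}{x}\colon K_0(C(X,B))\to K_0(B),\qquad \pair{y}{x}=y\otimes_{C(X,B)}\tau_B(x),
\]
see \cite[Sections 17 and 18]{Bl}. Concretely, $x$ is given by unital representations of $C(X)$ on separable Hilbert spaces $H_0,H_1$ and an operator $F\colon H_0\to H_1$ which is a unitary intertwiner modulo compact operators. A projection $p\in M_n(C(X,B))$ acts as a projection $p_i$ on the Hilbert $B$-module $H_i\otimes B^n$, and $\pair{[p]}{x}$ is the index of the $B$-Fredholm operator
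\[
p_1(F\otimes 1)p_0\colon p_0(H_0\otimes B^n)\to p_1(H_1\otimes B^n).
\]
This description requires no separability of $C(X)$ or $B$. Taking $B=\CC$, we put
\[
\ind(x)=\pair{[1]}{x}\in\ZZ .
\]

The pairing is natural: if $D$ is a unital $C^*$-algebra and $\rho\colon B\to M_m(D)$ is a $*$-homomorphism, not necessarily unital, then
\begin{equation}\label{eq:natural}
\pair{[\rho(p)]}{x}=\rho_*\pair{[p]}{x}\in K_0(D).
\end{equation}
Indeed, the canonical isomorphisms $p_i(H_i\otimes B^n)\otimes_\rho D^m\cong\rho(p)_i(H_i\otimes D^{nm})$ identify the two compressions of $F\otimes 1$.

\begin{remark}
When $C(X)$ is not separable one may prefer Skandalis' definition of $\KK_0(C(X),\CC)$ as an inverse limit over the separable unital subalgebras $C\subseteq C(X)$, see \cite[Section 1.1]{AAS16}. As $K_0(C(X,B))=\varinjlim K_0(C\otimes B)$, an element of this group again gives homomorphisms satisfying \eqref{eq:natural}. Our proof of Theorem~\ref{thm:B} therefore applies to either definition.
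\end{remark}

\subsection{Flat bundles}

Let $A$ be a unital $C^*$-algebra, let $q\in M_m(A)$ be a projection, and write $U(qA^m)$ for the unitary group of $qM_m(A)q$. A bundle $E$ over $X$ with fiber the Hilbert module $qA^m$ is given by an open cover $V_1,\dots,V_N$ and continuous transition functions $g_{ij}\colon V_i\cap V_j\to U(qA^m)$ with $g_{ij}g_{jl}=g_{il}$ on triple intersections. It is \emph{flat} if the $g_{ij}$ are locally constant.

A section of $E$ is a family of continuous maps $s_i\colon V_i\to qA^m$ with $s_i=g_{ij}s_j$. Choose a partition of unity $\chi_1,\dots,\chi_N$ with $\supp\chi_i\subseteq V_i$. Then $s\mapsto(\sqrt{\chi_i}\,s_i)_i$ is an isometry from the module of sections into $C(X,A)^{Nm}$, with range projection
\begin{equation}\label{eq:projection}
p_E=\big(\sqrt{\chi_i\chi_j}\;g_{ij}\big)_{i,j=1}^N\in M_{Nm}(C(X,A)).
\end{equation}
The class of the module of sections is thus $[E]=[p_E]\in K_0(C(X,A))$. Given a tracial state $\phi$ on $A$, the index with coefficients in $E$ is
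\[
\ind_E(x)=\phi_*\pair{[E]}{x}\in\RR .
\]
This is the number denoted by $\ind_A(x)$ in \cite{KP}.

\subsection{The assembly map}\label{ss:assembly}

In this subsection $X$ is second countable, $G$ is a countable discrete group, and $\pi\colon\tX\to X$ is a principal $G$-bundle with $G$ acting on the right. The \emph{Mi\v{s}\v{c}enko module} $M$ is the Hilbert $C(X,C^*_r(G))$-module of sections of the flat bundle $\tX\times_G C^*_r(G)$. It defines the Mi\v{s}\v{c}enko--Fomenko index map
\[
\eta\colon\KK_*(C(X),\CC)\to K_*(C^*_r(G)),\qquad
\eta(x)=[M]\otimes_{C(X,C^*_r(G))}\tau_{C^*_r(G)}(x).
\]

Let $Z$ be the completion of $C_c(\tX)$ for the $C(X)$-valued inner product
\[
(\zeta\mid\zeta')(z)=\sum_{\pi(y)=z}\overline{\zeta(y)}\,\zeta'(y).
\]
Pointwise multiplication and the translations $(g\zeta)(y)=\zeta(yg)$ make $Z$ a $G$-$C^*$-correspondence from $C_0(\tX)$ to $C(X)$. Put $R=C_0(\tX)\rtimes_r G$, which is also the full crossed product because the action is proper. By the theorem of Green and Rieffel \cite{Gr,Ri}, integrating the two actions turns $Z$ into an $R$--$C(X)$ imprimitivity bimodule $Y$. We write $Y^*$ for its dual.

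Integrating the covariant representation in a cycle, and keeping the operator, gives the standard isomorphism $\psi\colon\KK^G_*(C_0(\tX),\CC)\to\KK_*(R,\CC)$, see \cite[Section 1]{AAS16}. The dual Green--Julg isomorphism and the assembly map are defined on $w\in\KK^G_*(C_0(\tX),\CC)$ by
\begin{align*}
J(w)&=[Y^*]\otimes_R\psi(w)\in\KK_*(C(X),\CC),\\
\mu(w)&=\iota^*[Y^*]\otimes_R j^G_r(w)\in K_*(C^*_r(G)).
\end{align*}
Here $\iota\colon\CC\to C(X)$ is the unit and $j^G_r$ is Kasparov's reduced descent homomorphism, which respects Kasparov products \cite{Ka}.

\subsection{Results}

The two theorems are lettered as in \cite{KP}.

\begin{theoremA}\label{thm:A}
In the setting of Subsection~\ref{ss:assembly} we have $J^{-1}=[Z]\otimes_{C(X)}-$, and
\[
M\cong Y^*\otimes_R(Z\rtimes_r G)
\]
as Hilbert $C(X,C^*_r(G))$-modules. Consequently $[M]=\iota^*[Y^*]\otimes_R j^G_r[Z]$.
\end{theoremA}

\begin{corollary}\label{cor:assembly}
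The assembly map satisfies $\mu=\eta\circ J$.
\end{corollary}

We state the index theorem in the general form of \cite[Section 4]{KP}, with the hypotheses of second countability and faithfulness removed.

\begin{theoremA}\label{thm:B}
Let $X$ be a compact Hausdorff space, let $A$ be a unital $C^*$-algebra with a tracial state $\phi$, and let $E$ be a flat bundle over $X$ with fiber $qA^m$. Then
\[
\ind_E(x)=\phi(q)\cdot\ind(x)\qquad\text{for all }x\in\KK_0(C(X),\CC).
\]
In particular, in the setting of Subsection~\ref{ss:assembly}, the canonical trace $\phi$ on $C^*_r(G)$ satisfies $\phi_*(\eta(x))=\ind(x)\in\ZZ$.
\end{theoremA}

The familiar application to idempotents follows in the usual way.

\begin{corollary}
If the Baum--Connes assembly map of a countable torsion-free group $G$ is surjective, then the only idempotents in $C^*_r(G)$ are $0$ and $1$.
\end{corollary}

\begin{proof}
Proper actions of $G$ are free, so every class in $K_0(C^*_r(G))$ lies in the image of $\mu$ for some $\tX$ as above. By Corollary~\ref{cor:assembly} and Theorem~\ref{thm:B}, its canonical trace is an integer. A projection in $C^*_r(G)$ therefore has trace $0$ or $1$, and equals $0$ or $1$ because the trace is faithful. Finally, every idempotent is similar to a projection.
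\end{proof}

\section{Fell absorption --- Proof of Theorem A}\label{s:fell}

We keep the notation of Subsection~\ref{ss:assembly} and write $\lambda_g$ for the canonical unitaries in $C^*_r(G)$. The module $M$ consists of the continuous functions $s\colon\tX\to C^*_r(G)$ with $\lambda_g s(yg)=s(y)$, and its inner product is $(s\mid s')(\pi(y))=s(y)^*s'(y)$. We let $C(X)$ act on $M$ by multiplication.

Since $G$ acts trivially on $C(X)$, the module $Z\rtimes_r G$ is the exterior tensor product $Z\otimes C^*_r(G)$, with $G$ acting diagonally on the left. It is thus the completion of $C_c(\tX,C^*_r(G))$, with inner product and left actions
\begin{gather*}
(\theta\mid\theta')(z)=\sum_{\pi(y)=z}\theta(y)^*\theta'(y),\\
(f\theta)(y)=f(y)\theta(y),\qquad (g\theta)(y)=\lambda_g\theta(yg)
\qquad (f\in C_0(\tX),\ g\in G).
\end{gather*}

\begin{proposition}\label{prop:fell}
Pointwise multiplication $\zeta\otimes s\mapsto\zeta s$, for $\zeta\in C_c(\tX)$ and $s\in M$, extends to an isomorphism
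\[
Y\otimes_{C(X)}M\cong Z\rtimes_r G
\]
of $C^*$-correspondences from $R$ to $C(X,C^*_r(G))$.
\end{proposition}

\begin{proof}
The function $s^*s'$ is constant on the fibers of $\pi$, so $(\zeta s\mid\zeta's')=(\zeta\mid\zeta')(s\mid s')$ and the map preserves inner products. It respects the left actions, since $f(\zeta s)=(f\zeta)s$ and $g(\zeta s)=(g\zeta)s$.

To see that the range is dense, let $\theta\in C_c(\tX,C^*_r(G))$. By a partition of unity we may assume that $\theta$ is supported in an open set $O$ on which $\pi$ is injective. The locally finite sum $s(y)=\sum_g\lambda_g\theta(yg)$ defines an element of $M$ that agrees with $\theta$ on $O$. Hence $\theta=\zeta s$ for any $\zeta\in C_c(O)$ equal to $1$ on $\supp\theta$.
\end{proof}

When $X$ is a point, this is Fell's absorption principle.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply $Y^*\otimes_R-$ to Proposition~\ref{prop:fell} and use $Y^*\otimes_R Y\cong C(X)$. This gives the isomorphism of modules. The formula for $[M]$ follows, because the Kasparov product of two cycles with zero operator is their tensor product.

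For the statement about $J$ we argue as in \cite{KP}. Let $x=[H,F]\in\KK_*(C(X),\CC)$. The product $[Z]\otimes_{C(X)}x$ is represented by a cycle $(Z\otimes_{C(X)}H,F')$ in which $F'$ is an $F$-connection. Its image under $\psi$ is $(Y\otimes_{C(X)}H,F')$. This represents $[Y]\otimes_{C(X)}x$, since $F'$ is still an $F$-connection and $Y$ carries the zero operator. Therefore
\[
J([Z]\otimes_{C(X)}x)=[Y^*]\otimes_R[Y]\otimes_{C(X)}x=x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:assembly}]
Let $x\in\KK_*(C(X),\CC)$ carry the trivial $G$-action, so that $j^G_r(x)=\tau_{C^*_r(G)}(x)$. By Theorem~\ref{thm:A},
\[
\mu(J^{-1}(x))=\iota^*[Y^*]\otimes_R j^G_r[Z]\otimes_{C(X,C^*_r(G))}j^G_r(x)=\eta(x).\qedhere
\]
\end{proof}

\section{Tensor powers and flat bundles}\label{s:tensor}

From now on $X$ is any compact Hausdorff space and $G$ is any discrete group. We write $B=C^*(G)$ for the full group $C^*$-algebra and $u_g$ for its canonical unitaries. Fix an open cover $V_1,\dots,V_N$ of $X$, a locally constant cocycle $g_{ij}\colon V_i\cap V_j\to G$, and a partition of unity with $\supp\chi_i\subseteq V_i$. Let $L$ be the flat bundle with fiber $B$ and transition functions $u_{g_{ij}}$, and let $P=p_L$ be its projection \eqref{eq:projection}.

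For $k\geq 1$ and $S\subseteq\{1,\dots,k\}$, the universal property of $B$ gives a unital $*$-homomorphism
\[
\Delta_S\colon B\to B^{\otimes k},\qquad
\Delta_S(u_g)=v_1\otimes\dots\otimes v_k,\quad\text{where }
v_r=\begin{cases}u_g&\text{if }r\in S,\\ 1&\text{if }r\notin S.\end{cases}
\]
The following lemma is the identity $([L]-1)^k=0$, multiplied out.

\begin{lemma}\label{lem:nilpotent}
For every $k\geq N$ we have
\[
\sum_{S\subseteq\{1,\dots,k\}}(-1)^{k-|S|}\,[\Delta_S(P)]=0\qquad\text{in }K_0(C(X,B^{\otimes k})).
\]
\end{lemma}

\begin{proof}
Let $T=X\times B$ be the trivial bundle, and grade $W=L\oplus T$ by $\gamma=1\oplus(-1)$. For $1\leq r\leq N$, let $t_r\colon T|_{V_r}\to L|_{V_r}$ be the given unitary trivialization and put
\[
c_r=\sqrt{\chi_r}\begin{pmatrix}0&t_r\\ t_r^*&0\end{pmatrix}.
\]
Extended by zero outside $V_r$, this is a continuous self-adjoint endomorphism of $W$ with
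\[
c_r^2=\chi_r,\qquad \gamma c_r=-c_r\gamma .
\]

Now form the fiberwise tensor power $W^{\otimes k}$. This is the bundle of Hilbert $B^{\otimes k}$-modules over $X$ with transition functions $(u_{g_{ij}}\oplus 1)^{\otimes k}$. Consider its self-adjoint endomorphism
\[
c=\sum_{r=1}^N\gamma^{\otimes(r-1)}\otimes c_r\otimes 1^{\otimes(k-r)} .
\]
The $N$ summands anticommute with each other and with $\gamma^{\otimes k}$, and the square of the $r$-th summand is $\chi_r$. Hence $c^2=\sum_r\chi_r=1$, and $c$ restricts to a unitary isomorphism between the two eigenbundles of $\gamma^{\otimes k}$.

On the other hand $W^{\otimes k}=\bigoplus_S L_S$, where $L_S$ is the tensor product with $L$ in the positions belonging to $S$ and $T$ in the other positions. On $L_S$ the operator $\gamma^{\otimes k}$ equals $(-1)^{k-|S|}$, so $\sum_S(-1)^{k-|S|}[L_S]=0$. Finally, $L_S$ has fiber $B^{\otimes k}$ and transition functions $\Delta_S(u_{g_{ij}})$, so $[L_S]=[\Delta_S(P)]$ by \eqref{eq:projection}.
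\end{proof}

\section{Powers of a trace --- Proof of Theorem B}\label{s:index}

We keep the notation of Section~\ref{s:tensor}. Fix $x\in\KK_0(C(X),\CC)$ and put
\[
\xi=\pair{[P]}{x}\in K_0(B).
\]

\begin{theorem}\label{thm:universal}
Every tracial state $\sigma$ on $B=C^*(G)$ satisfies $\sigma_*(\xi)=\ind(x)$.
\end{theorem}

\begin{proof}
For $S\subseteq\{1,\dots,k\}$, the tracial state $\sigma^{\otimes k}\circ\Delta_S$ on $B$ sends $u_g$ to $\sigma(u_g)^{|S|}$, where $0^0=1$. It therefore depends only on $n=|S|$. Call it $\sigma_n$ and put
\[
a_n=(\sigma_n)_*(\xi)\qquad(n\geq 0).
\]
Then $a_1=\sigma_*(\xi)$. The state $\sigma_0$ is the trivial representation $B\to\CC$, and $\sigma_0(P)$ is the projection \eqref{eq:projection} of the trivial line bundle. So $a_0=\ind(x)$ by \eqref{eq:natural}.

\emph{The sequence $(a_n)$ is polynomial.} Let
\[
b_k=\sum_{j=0}^k(-1)^{k-j}\binom{k}{j}a_j\qquad(k\geq0).
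\]
For $k\geq N$, pair the identity of Lemma~\ref{lem:nilpotent} with $x$. By \eqref{eq:natural} this gives
\[
\sum_{S\subseteq\{1,\dots,k\}}(-1)^{k-|S|}(\Delta_S)_*(\xi)=0\qquad\text{in }K_0(B^{\otimes k}),
\]
and applying the trace $\sigma^{\otimes k}$ we obtain $b_k=0$. By binomial inversion,
\[
a_n=\sum_{k=0}^{n}\binom{n}{k}b_k=\sum_{k=0}^{N-1}\binom{n}{k}b_k\qquad\text{for all }n\geq 0,
\]
which is a polynomial in $n$.

\emph{The sequence $(a_n)$ is bounded.} Write $\xi=[e]-[f]$ with projections $e,f\in M_d(B)$. Since $\sigma_n$ is a state, both $\sigma_n(e)$ and $\sigma_n(f)$ lie in $[0,d]$. Hence $|a_n|\leq d$ for all $n$.

A polynomial that is bounded on the non-negative integers is constant. Therefore $a_1=a_0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:B}}]
Let $G$ be the group $U(qA^m)$ with the discrete topology. Since $E$ is flat, its transition functions form a locally constant $G$-valued cocycle, which defines $P$ and $\xi$ as above. The assignment $u_g\mapsto g$ extends to a $*$-homomorphism $\rho\colon C^*(G)\to M_m(A)$ with $\rho(1)=q$ and $\rho(P)=p_E$. By \eqref{eq:natural},
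\[
\ind_E(x)=\phi_*\pair{[\rho(P)]}{x}=(\phi\circ\rho)_*(\xi).
\]
The positive trace $\phi\circ\rho$ has norm $\phi(q)$. If $\phi(q)=0$, it vanishes and both sides of the desired formula are zero. Otherwise $\sigma=\phi(q)^{-1}\,\phi\circ\rho$ is a tracial state, and Theorem~\ref{thm:universal} gives
\[
\ind_E(x)=\phi(q)\cdot\sigma_*(\xi)=\phi(q)\cdot\ind(x).
\]
The last assertion of the theorem is the special case where $E$ is the Mi\v{s}\v{c}enko bundle and $q=1$.
\end{proof}

\begin{remark}
For the canonical trace, which is the case of Atiyah's theorem, even the boundedness step can be omitted. Here $\sigma_n=\sigma$ for all $n\geq1$, so the single equation $b_N=0$ reads $(-1)^N(a_0-a_1)=0$.
\end{remark}

\end{document}
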